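# THE HIGHLY EXCITED STRING SOLUTIONS OF THE HEISENBERG EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the upper part of the spectrum of axially symmetric strings of the Heisenberg equation (the cubic Soler model). For every frequency $0<\omega<m$ and every vorticity $\ell\ge0$ there are strings with any number $n$ of nodes. For large $n$ their number is odd and independent of $n$. Their energy and charge per unit length grow as $n^2$ and their radius as $n$, with coefficients given by quadratures. For $\ell=0$ and $\omega\ge m/3$ the string with $n$ nodes is unique for large $n$, and its value on the axis approaches a finite limit at the rate $(\ln n/n)^{(\sqrt{13}-1)/2}$.

PACS numbers: 03.65.Pm; 11.10.Lm; 11.27.+d

Nonlinear spinor equations were studied in the 1950s as models of extended particles by Heisenberg [1] and by Finkelstein et al. [2], and later by Soler [3]. In the spherically symmetric case Cazenave and Vázquez [4] proved that a localized solution exists. Balabane, Cazenave, Douady and Merle [5] obtained solutions with any number of nodes, whose central values form a bounded sequence. A variational construction is given in [6].

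The axially symmetric case was considered by Dzhunushaliev [7], who found three strings numerically at $\omega=m/2$ and used them in a meson model. Planar solitons and vortices were later studied numerically in [8]. Rigorous constructions covering the plane are given in [9] for $\omega$ near $m$, and in [10] for all $0<\omega<m$ without prescribed symmetry. For the scalar field equation, uniqueness at a given number of nodes was proved recently [11]. For the spinor equation we know of no earlier result that counts the excited solutions or gives the asymptotics of their energies.

This paper does both for large $n$. Shooting by the number of nodes is taken from [5], and part (i) of our theorem is the planar counterpart of that work. The adiabatic invariance of phase area is classical, and our estimates near the separatrix are in the spirit of [12]. No numerical calculation is used.

We write the Heisenberg equation as
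$$[i\gamma^\mu\partial_\mu-m+\lambda(\bar\psi\psi)]\psi=0,\qquad m,\lambda>0. \tag{1}$$
In cylindrical coordinates $\rho,\vartheta$ we put
$$\psi=\sqrt{m/\lambda}\;e^{-i\omega t}\big(a(x)e^{i\ell\vartheta},\,0,\,0,\,ib(x)e^{i(\ell+1)\vartheta}\big)^T,\qquad x=m\rho,$$
where $a,b$ are real and $\ell=0,1,2,\dots$ The case of [7] is $\ell=0$. With $\beta=\omega/m$, $s=a^2-b^2$ and $q=a^2+b^2$, Eq. (1) becomes
$$a'-\frac{\ell}{x}a+(1+\beta-s)b=0,\qquad b'+\frac{\ell+1}{x}b+(1-\beta-s)a=0. \tag{2}$$
The solutions regular on the axis have $a=\alpha x^\ell(1+O(x^2))$ and $b=O(x^{\ell+1})$. They depend analytically on $\alpha$, and we fix the overall sign by $\alpha>0$.

A *node* is a zero of $a$ in $x>0$. A *string* is a regular solution tending to zero at infinity. Its energy per unit length is $2\pi I/\lambda$, where
$$I=\beta Q+T,\qquad Q=\int_0^\infty q\,x\,dx,\qquad T=\frac12\int_0^\infty s^2x\,dx .$$
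We denote the position of its last node by $R$.

To state the result, put $c=\cos2\varphi$, $f_0=\beta-c$, $D_0=\sqrt{f_0^2+2Hc^2}$, and
$$A(H)=\int_0^\pi\frac{2H\,d\varphi}{D_0+f_0},\qquad \Lambda(\beta)=\int_0^\infty\frac{dH}{A(H)^2}, \tag{3}$$
$$A_0=A(+0)=2\Big(\operatorname{artanh}\sqrt{1-\beta^2}-\sqrt{1-\beta^2}\Big).$$
The sign $\asymp$ means that the ratio of the two sides lies between positive constants. All constants may depend on $\beta$ and $\ell$.

**Theorem.** *Let $0<\beta<1$ and $\ell\ge0$.*

*(i) For every $n\ge0$ there is a string with exactly $n$ nodes. All strings decay exponentially.*

*(ii) The set $\mathcal G$ of those $\alpha$ for which the solution exists for all $x$ is open and bounded, and has a finite number $K\ge1$ of components. For all sufficiently large $n$ there are exactly $2K-1$ strings with $n$ nodes.*

*(iii) For all strings with $n$ nodes, as $n\to\infty$,*
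$$\frac{I}{n^2}\to\frac{\Lambda+\beta\Lambda'}{2\Lambda^2},\qquad \frac{Q}{n^2}\to\frac{\Lambda'}{2\Lambda^2},\qquad \frac Rn\to\frac1{A_0\Lambda}. \tag{4}$$
*Here $\Lambda$ and $\Lambda'=d\Lambda/d\beta$ are finite and positive.*

*(iv) If $\ell=0$ and $\beta\ge1/3$, then $\mathcal G=(0,\alpha_\infty)$. Thus the string with $n$ nodes is unique for large $n$. Its axial value $\alpha_n$ satisfies*
$$\alpha_\infty-\alpha_n\asymp\Big(\frac{\ln n}{n}\Big)^{\nu},\qquad \nu=\frac{\sqrt{13}-1}{2}. \tag{5}$$

We first show that strings with many nodes lie close to solutions which become singular at one particular radius. We then follow these nearby solutions, together with their derivatives in $\alpha$, out to infinity.

Put $\kappa=\ell+\frac12$, $x_0=\kappa/\beta$, $a=\sqrt q\cos\varphi$, $b=\sqrt q\sin\varphi$, and
$$f=f_0-\frac\kappa x\sin2\varphi,\qquad H=\frac{s^2}2-s+\beta q-\frac{2\kappa ab}{x}=\frac{q^2c^2}{2}+qf,\qquad E=xH .$$
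Direct differentiation gives
$$\varphi'=f+sc,\qquad s'=\frac{2\kappa q-s}{x}-4\beta ab,\qquad E'=-\frac{s^2}2+\frac{2\kappa ab}x,\qquad (xE)'=xqf_0. \tag{6}$$
For $x>x_0$ we have $H+\frac12\ge(\beta-\kappa/x)q$. The last identity in (6) and Gronwall's inequality then show that a solution which passes $x_0$ exists for all $x$.

For $x\le x_0$ we use $u=a+b$ and $v=a-b$, so that $s=uv$:
$$u'=\Big(s-1-\frac1{2x}\Big)u+\Big(\frac\kappa x+\beta\Big)v,\qquad v'=\Big(1-s-\frac1{2x}\Big)v+\Big(\frac\kappa x-\beta\Big)u. \tag{7}$$
Here $u,v>0$, so there are no nodes and $|\varphi|<\pi/4$. The ratio $z=v/u$ has $z(0)=1$, and $z'\le2z$ whenever $z\ge1$. Hence $z\le e^{2x_0}$ for all $\alpha$.

We introduce
$$r=x_0-x=e^{-\tau},\qquad p=rs,\qquad g=\beta r^3u^2/x .$$
Then $z=\beta r^2p/(xg)$, and with $B=(\beta+\kappa/x)z-1/x$,
$$p_\tau=g-p+rBp,\qquad g_\tau=g\,[2p-3+2r(B-1)],\qquad r_\tau=-r. \tag{8}$$
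Away from the axis $B$ is bounded, uniformly in $\alpha$. The point $P=(\frac32,\frac32,0)$ is a saddle with eigenvalues $\nu$, $-1-\nu$, $-1$. The first two eigenvectors are $(1,1+\nu,0)$ and $(1,-\nu,0)$. We call $\alpha$ *critical* if its orbit tends to $P$.

**Lemma 1.** *The critical values are finite in number. Each of the intervals into which they divide $(0,\infty)$ lies either in $\mathcal G$ or in the set $\mathcal B$ of values giving a singularity before $x_0$. The first interval lies in $\mathcal G$ and the last in $\mathcal B$.*

*Proof.* By continuous dependence, $\mathcal G$ is open and contains all small $\alpha$. From (8),
$$(pg)_\tau\ge g^2+2p^2g-Cpg\ge(pg)^{4/3}-Cpg .$$
So a large value of $pg$ forces a singularity at finite $\tau$. Conversely, $p_\tau\ge-Cp$ and $g_\tau\ge-Cg$, so on a finite interval a bound on $pg$ bounds both factors. Therefore $\mathcal B$ is open.

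By (7), $(xs)'\ge2\sqrt{\kappa^2/x^2-\beta^2}\;xs$. Since $u^2=s/z$, a solution reaching $x_0/2$ has $pg\ge\alpha^4/C$ there. Thus $\mathcal B$ contains all large $\alpha$.

For small $\gamma>0$ the regions
$$U_\gamma^\pm=\{\pm(p-\tfrac32)>\gamma,\ \ \pm(g-\tfrac32)>2\gamma\}$$
are forward invariant once $r$ is small enough. In $U^+_\gamma$ the product $pg$ is unbounded, so $\alpha\in\mathcal B$. In $U^-_\gamma$ both $g$ and $p$ decay exponentially. Then $g=O(r^3)$, so $u$ and $v$ are bounded and $\alpha\in\mathcal G$.

Any other orbit eventually avoids $U_\gamma^\pm$, for each $\gamma$. Then $p$ moves towards $\frac32$ with speed at least $\gamma/2$ whenever $|p-\frac32|\ge3\gamma$. Hence $p\to\frac32$ and $(\ln g)_\tau\to0$. Integrating the first equation (8) over unit intervals gives $g\to\frac32$. So the critical set is the complement of $\mathcal G\cup\mathcal B$, and it is compact.

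The local stable and unstable manifolds of a hyperbolic equilibrium of an analytic field are analytic [13]. We straighten them by analytic coordinates $\chi\in\mathbb R$, $Y\in\mathbb R^2$ near $P$:
$$\chi_\tau=\chi\,[\nu+O(|\chi|+|Y|)],\qquad Y_\tau=[-\operatorname{diag}(1,1+\nu)+O(|\chi|+|Y|)]\,Y. \tag{9}$$
Let $\alpha_*$ be critical. Fix a large $\tau_0$ and let $\chi_0(\alpha)$ be the value of $\chi$ at $\tau_0$. This function is analytic near $\alpha_*$.

One branch of the unstable manifold enters some $U^+_\gamma$, and the other enters some $U^-_\gamma$. So near $\alpha_*$ one sign of $\chi_0$ gives $\mathcal B$, the other gives $\mathcal G$, and the zeros are the critical values. If the critical set had interior points, analyticity would be violated at a boundary point of its interior. Hence $\chi_0\not\equiv0$, and the critical values are isolated. ∎

The $K$ components of $\mathcal G$ therefore have $2K-1$ ends other than $\alpha=0$. A common end of two components is counted twice.

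**Lemma 2.** *If $\ell=0$ and $\beta\ge1/3$, there is only one critical value, and it is a simple zero of $\chi_0$.*

*Proof.* Now $x_0=1/(2\beta)$, and $w=b/a\in(-1,1)$ obeys
$$w'+\frac wx=(s-1+\beta)(1-w^2)+2\beta w^2,\qquad (\ln s)'=\frac{2w(w-2\beta x)}{x(1-w^2)}. \tag{10}$$
We claim that a critical solution has $w>2\beta x$ on $(0,x_0)$. This holds near $x_0$, since $1-w=O(r^2)$. Wherever $w=2\beta x>0$,
$$(w-2\beta x)'=(1-w^2)(s-F),\qquad F(x)=1+3\beta+\frac{8\beta^3x^2}{1-4\beta^2x^2},$$
and $F$ is increasing.

Suppose that $x_1$ is the last such point. Then $s(x_1)\ge F(x_1)$. Equality is impossible, because $s'(x_1)=0$ would give $(w-2\beta x)''<0$. So there is a maximal interval $(x_2,x_1)$ on which $0<w<2\beta x$. On it $s$ decreases, whence $s(x_2)>F(x_2)$. This excludes $w(x_2)=2\beta x_2>0$. It also excludes $x_2=0$, since $2w'(0)=s(0)-1+\beta$. Thus $x_2>0$, $w(x_2)=0$ and $s(x_2)>1+3\beta$.

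It follows that $w<0$ on a maximal interval $(x_3,x_2)$, with $w(x_3)=0$ and $s(x_3)\le1-\beta$. There $(xw)'\ge-(1-\beta)x$. Hence $|w|\le\theta x/x_0$, where $\theta=(1-\beta)/(4\beta)\le\frac12$. By (10),
$$\ln3<\ln\frac{s(x_2)}{s(x_3)}\le\int_0^{x_0}\frac{2\theta(1+\theta)x\,dx}{x_0^2-\theta^2x^2}=-\Big(1+\frac1\theta\Big)\ln(1-\theta^2)\le\ln\frac{64}{27}.$$
This contradiction proves the claim.

Write (7) as a system for $s$ and $\ln u^2$. The off-diagonal entries of its Jacobian are
$$u^2\big[(\kappa/x-\beta)-(\kappa/x+\beta)z^2\big]\qquad\text{and}\qquad 2+2(\kappa/x+\beta)u^{-2}.$$
Both are positive, since the claim gives $z<(1-2\beta x)/(1+2\beta x)$. The derivatives $\partial_\alpha s$ and $\partial_\alpha\ln u^2$ are positive near the axis, so they remain positive.

Thus $\partial_\alpha p>0$ and $\partial_\alpha g>0$. The section $r=\text{const}$ of the stable manifold has direction close to $(1,-\nu)$, so the crossing is transversal, with $\mathcal G$ on the left and $\mathcal B$ on the right. Two consecutive critical values cannot both have this property. ∎

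We turn to large $x$. By (6), $\tilde E=E+\kappa s/(2\beta x)$ satisfies
$$\tilde E'=-\frac{s^2}{2}+\frac{\kappa(\kappa q-s)}{\beta x^2}.$$
For large $x$ we have $\tilde E\ge x(\beta q-1)/2$, and so $\tilde E'\le C(1+\tilde E_+)/x^2$. By Gronwall's inequality $q$ is bounded beyond any large $x_1$, and
$$E(x_2)+\frac12\int_{x_1}^{x_2}s^2dx=E(x_1)+O(1/x_1),\qquad x_2>x_1. \tag{11}$$
The constants depend only on an upper bound for $H(x_1)$.

If $\int^\infty s^2dx<\infty$, then $s\to0$ and $H\to0$, so the solution is a string. It decays exponentially, because the limiting linear system has the exponents $\pm\sqrt{1-\beta^2}$. Otherwise $E\to-\infty$.

**Lemma 3.** *The number of nodes $n(\alpha)$ is bounded on $\mathcal G$ outside any neighbourhood of the critical values, and is zero for small $\alpha$. It is locally constant except at strings. Near a string with $n$ nodes it takes only the values $n$ and $n+1$.*

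*Proof.* At a node $E>0$, $s<0$ and $\varphi'>0$. Between consecutive nodes $\varphi$ therefore crosses a multiple of $\pi$ with $\varphi'\ge0$, and there $s\ge1-\beta$. Since $s'$ is bounded, each such interval beyond $x_1$ contributes at least $C^{-1}$ to the integral in (11). If there are $j+1$ nodes beyond $x_1$, then
$$j/C\le E(x_1)+C/x_1 .$$
Together with continuous dependence on $[0,x_1]$, this gives the bound.

For the local assertions choose $x_1$ large and beyond all nodes. If the solution is not a string, we may assume $E(x_1)<-1$, and nearby solutions have no further node. For a string $E(x_1)$ is small, and nearby solutions have at most one.

Finally, the regular solution of the linear system has $a>0$, $b<0$. So for small $\alpha$ there is no node up to $x_1$, while $\varphi(x_1)<0$ and $E(x_1)$ is small. Even a first node would require an upward crossing of $\varphi=0$, and (11) excludes this. ∎

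**Lemma 4.** *There is a function $E_*(x)$, defined for large $x$, with $E_*\to A_0/2$ and $E_*'=O(x^{-2})$, which has the following property. A solution satisfying*
$$b=0,\qquad E=E_*(x) \tag{12}$$
*at some large $x$ is a string with no later nodes. Conversely, a string with $q\ge1-\beta$ at a sufficiently large radius $x_1$ satisfies (12) at some $x\ge x_1-C$.*

*Proof.* Add to (2) the variable $\zeta=1/x$, with $\zeta'=-\zeta^2$. The origin has a locally invariant two-dimensional $C^2$ centre-stable manifold, which contains every forward orbit staying near the origin [14]. It contains the half-axis $a=b=0$, $\zeta\ge0$. So its orbits with $\zeta\ge0$ decay exponentially, with $b/a$ close to $\sqrt{(1-\beta)/(1+\beta)}$.

At $\zeta=0$ the manifold continues into the two loops $H=0$. These have no nodes and cross $b=0$ transversally. Following the manifold backwards for a bounded time, we obtain two $C^2$ curves $a=\pm a_*(\zeta)$ in the plane $b=0$. On them $H=H_*(\zeta)$ with $H_*(0)=0$, so $E_*=H_*/\zeta$ is $C^1$ in $\zeta$.

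By (11), $E_*(\infty)$ is the integral of $s^2/2$ over half a loop. On the loop $s^2/2=q\varphi'$, so this integral equals $A_0/2$.

For the converse, a string eventually lies on the local manifold. Followed backwards, it leaves the small neighbourhood of the origin at a radius greater than $x_1$, and then reaches one of the two curves in bounded time. ∎

We now let $\alpha$ tend to a critical end $\alpha_*$ from inside a component of $\mathcal G$. Let $k$ be the order of the zero of $\chi_0$ at $\alpha_*$. The symbol $\delta$ denotes the derivative in $\alpha$ in the direction of $\alpha_*$, multiplied by a positive normalizing factor. Where $H>0$ we put
$$h=\sqrt{2H},\qquad Z=xh,\qquad y=x-x_0,\qquad \sigma=\ln x,\qquad D=\sqrt{f^2+h^2c^2}.$$
There $q=h^2/(D+f)$ and $qD=H+s^2/2$, and (6) gives
$$x_\varphi=\frac1D,\qquad (\ln Z)_\sigma=\frac{f_0}{D+f},\qquad H_\varphi=-\frac qx+\frac{\kappa q\sin2\varphi}{x^2D}. \tag{13}$$
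So $\varphi$ may serve as the independent variable.

**Lemma 5.** *There is a scale $\varepsilon\to0$ with $|\alpha-\alpha_*|^k\asymp\varepsilon^\nu$, and a point of the solution at which*
$$y\to0,\quad hy\to\infty,\quad h\asymp\varepsilon^{-1},\quad |\varphi-\pi/4|\le\varepsilon,\quad \delta\ln Z\to1,\quad\delta\ln y\to-1 .$$
*These variations are taken at fixed $\varphi$. With $L_0=\ln(1/\varepsilon)$, the part of the solution before this point contributes $O(\varepsilon^{-2}\ln L_0)$ to $Q$ and $T$.*

*Proof.* Let $\tau_1$ be the time at which $|\chi|$ reaches a fixed small value, and put $\varepsilon=e^{-\tau_1}$. By (9), $|Y|$ decays exponentially forwards from $\tau_0$, and $|\chi|$ decays exponentially backwards from $\tau_1$. Their integrals are bounded, so $|\chi_0|\asymp\varepsilon^\nu$. Also $|\chi||Y|\le C\varepsilon^{1/2}$.

At fixed $\tau$ let $\mu=\delta\ln|\chi|$, normalized by $\mu(\tau_0)=-1$. Since $\chi_0/\chi_0'\to0$, we have $\delta Y(\tau_0)\to0$. Moreover
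$$|\mu_\tau|\le C(|\chi\mu|+|\delta Y|),\qquad |\delta Y|_\tau\le-\tfrac12|\delta Y|+C|Y||\chi\mu|.$$
Hence $\delta Y\to0$ both uniformly and in integral, and $\mu(\tau_1)$ lies between two negative constants.

So at $\tau_1$ the orbit tends to the branch $(\bar p,\bar g)$ of the unstable manifold which ends at $p=g=0$. After a change of normalization, its variation tends to $-(\bar p_\tau,\bar g_\tau)$.

Put $\xi=y/\varepsilon$, $S=\varepsilon s$ and $G=\beta\varepsilon^3u^2/x$, keeping $\varepsilon$ fixed under $\delta$. Then $z=\beta\varepsilon^2S/(xG)$. On compact sets with $G>0$, the system (7) is a smooth $O(\varepsilon)$ perturbation of
$$S_\xi=-\xi G,\qquad G_\xi=2SG. \tag{14}$$
The limiting variation is the generator of the scaling symmetry of (14):
$$\delta S=S+\xi S_\xi,\qquad \delta G=3G+\xi G_\xi .$$

The limiting solution reaches $\xi=0$ with finite positive $S$ and $G$. Afterwards $S$ decreases. It must become negative, since otherwise $S_\xi\le-\xi G(0)$ for all $\xi>0$. Then $G$ decays exponentially and $S\to-S_\infty<0$.

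At fixed $\xi>0$ we have $\varepsilon^2h^2\to S^2+\xi G$ and $\tan(\pi/4-\varphi)=z=O(\varepsilon^2)$. In the limit, fixing $\varphi$ means fixing $S/G$. This requires a shift $\delta\xi$ with
$$(\xi+\delta\xi)(S_\xi/S-2S)=2 .$$
As $\xi\to\infty$ we get $\delta\xi=-\xi+O(1)$ and $\delta\ln h=1+(\xi+\delta\xi)(\ln h)_\xi\to1$.

We therefore take the point $\xi=\xi_0(\alpha)$, where $\xi_0\le\ln L_0$ tends to infinity sufficiently slowly. The estimate of $Q$ and $T$ follows because $p,g$ are bounded on $[\tau_0,\tau_1]$ and $S,G$ are bounded on $[-1,\xi_0]$. ∎

From here on all variations are taken at fixed $\varphi$. Put $\eta=-\delta\sigma$ and $W=\delta\ln Z/\eta$. To vary (13), use $(xD)^2=(xf)^2+Z^2c^2$ and $\partial_\sigma(xf)=xf_0$. The result is
$$\frac{\eta_\sigma}{\eta}=\frac{h^2c^2W-ff_0}{D^2},\qquad W_\sigma=\frac{(f_0+fW)^2}{D^2}-(1+2W)(\ln Z)_\sigma-W^2. \tag{15}$$
Since $|f|\le D$, the function $W$ cannot escape to $+\infty$. So $\eta$ stays positive as long as $W$ is bounded below.

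We fix a large $H_1=h_1^2/2$, then a small $H_2$, and then take $\alpha$ close to $\alpha_*$. The solution passes through four ranges.

*The first range* extends from the point of Lemma 5 to $x\approx L_0^2$. We call an interval $j\pi/2\le\varphi\le(j+1)\pi/2$ a quarter, and write $\Delta$ for increments over it. On a quarter $f=e+O(|c|)$, where $e=\beta-(-1)^j\kappa/x\in[\beta y/x,2\beta]$. Therefore, for large $h$,
$$D=\sqrt{e^2+h^2c^2}\,(1+O(1/h)),\qquad D+f=\big(\sqrt{e^2+h^2c^2}+e\big)(1+O(1/h)). \tag{16}$$
Suppose that $h$ and $hy$ are large at the beginning of a quarter, and put $L=\ln h$. Integration of (13) gives
$$\Delta x\asymp\frac Lh,\qquad \int|d\ln Z|\le\frac C{hy},\qquad \int qx\,dx\le\frac{CZ^2}{hy},\qquad \int s^2x\,dx\le CZ^2\Delta\sigma. \tag{17}$$
These bounds are first obtained while $h$ stays within a factor 2 of its initial value. They show that the relative change of $h$ is small, so they hold on the whole quarter.

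They also hold on the initial incomplete quarter. After it, $y$ is at least the preceding $\Delta x$, so $hy\ge L/C$ and
$$\frac1{hy}\le\frac{C\,\Delta\ln y}{L}.$$

We stop at the first end of a quarter with $x\ge L_0^2$. As long as $L\ge L_0/2$, summation shows that the total variation of $\ln Z$ is bounded. Hence $Z\asymp1/\varepsilon$ and $L=L_0+O(\ln L_0)$, so this condition never fails. The range contributes $O(1/\varepsilon)$ to $\varphi$ and $O(\varepsilon^{-2}\ln L_0)$ to $Q$ and $T$. On the part $y\ge y_1$, for any fixed $y_1>0$, the variation of $\ln Z$ is $O(\ln L_0/L_0)$.

By Lemma 5, $U=1/W$ is initially positive and tends to zero with $\varepsilon$. By (15),
$$U_\sigma\le1+U(2+U)|(\ln Z)_\sigma| .$$
Gronwall's inequality gives $U\le1$ up to a small fixed $y_1$. After that, while $U\le\sqrt{L_0}$, we have $\int(2+U)|d\ln Z|=o(1)$, and so $U\le C\ln L_0$. Thus $U$ stays finite, and $W>0$ throughout the range.

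*The second range* continues to the first end of a quarter with $h\le h_1$. We shall see that $h$ decreases from quarter to quarter, so $1/x\le C/L^2$ and $e=\beta+O(L^{-2})$. We substitute $hc=\beta\,\varrho$ in (16) and use
$$\int_{-\infty}^\infty\frac{d\varrho}{(1+\varrho^2)^{3/2}}=\int_{-\infty}^\infty\frac{d\varrho}{\sqrt{1+\varrho^2}\,(1+\sqrt{1+\varrho^2})}=2 .$$
Terms $O(|c|)$ in the numerators give relative errors $O(L/h)$. On each quarter we obtain
$$\Delta\sigma=\frac{L+O(1)}Z,\qquad \Delta\ln Z,\ \ \int\frac{f_0^2}{D^2}d\sigma,\ \ \int\frac{ff_0}{D^2}d\sigma\ =\ \frac{1+O(L^{-2})}{Z}. \tag{18}$$
The last three integrals remain $O(1/Z)$ if their integrands are replaced by absolute values.

Thus $\Delta L=-(L+O(1))/Z<0$, and $\Delta\ln(ZL)=O(|\Delta L|/L^2)$. Summation gives
$$ZL\asymp L_0/\varepsilon, \tag{19}$$
with constants independent of $h_1$. Since $\Delta Z\asymp1$, the range contributes at most $C(L_0/\varepsilon)/\ln h_1$ to $\varphi$. By (17) and (19) it contributes at most $C(L_0/\varepsilon)^2/\ln h_1$ to $Q$ and $T$.

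We claim that $W\ge-L^{-3/2}$ at the ends of all quarters. Consider the solution of the second equation (15) which begins a quarter at exactly this value. It varies by $O(1/Z)$ on the quarter. The leading terms cancel by (18), leaving
$$\Delta W\ge-\frac{C}{L^2Z},\qquad\text{whereas}\qquad \Delta(-L^{-3/2})\le-\frac1{L^{3/2}Z}.$$
For large $h_1$ the claim follows by comparison and induction.

We now introduce $J=xA(H)$. Since $\partial_Hq=1/D$, we have $A_H=\int_0^\pi d\varphi/D_0$. The integrals used for (18) give
$$2HA_H=2h(L+O(1)),\qquad 2HA_H-A\sim2h\qquad(h\to\infty).$$
So $A\sim2hL$, which shows that $\Lambda<\infty$. Also $\Gamma=2HA_H/A$ satisfies $\Gamma-1\sim1/L$. At the end of the second range, therefore,
$$J\asymp L_0/\varepsilon,\qquad \delta\ln h=(1+W)\eta>0,\qquad\delta\ln J=(\Gamma-1+\Gamma W)\eta>0. \tag{20}$$
We normalize $\delta H=1$ there. Then $\eta$ and $\delta\ln J$ are bounded.

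*The third range* runs from $H=H_1+o(1)$ until $H$ first equals $H_2$. Its initial radius $X$ tends to infinity. By (13), the variables $x/X$ and $H$ satisfy a smooth system which is $\pi$-periodic in $\varphi$ and has right-hand side $O(1/X)$.

The periodic averaging theorem [15] states that solutions of such a system differ from those of the averaged system by $O(1/X)$ on intervals of length $O(X)$, provided the latter stay in a compact part of the domain. We apply it to the system together with its variational equations.

With $j=\varphi/\pi$ the averaged system is $dx/dj=A_H$, $dH/dj=-A/x$. It conserves $J$, and
$$j-j_1=J\int_H^{H_1}\frac{dH}{A^2},\qquad \frac{\delta H}{A(H)^2}=\frac1{A(H_1)^2}+\delta\ln J\int_H^{H_1}\frac{dH}{A^2}. \tag{21}$$
The second formula is the variation of the first. Furthermore $\delta\sigma=\delta\ln J-(A_H/A)\delta H$, and $A_H=O(\ln(1/H))$ for small $H$. By (20), at the end of the range the true solution satisfies
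$$\delta H\ge C^{-1},\qquad|\delta\sigma|\le C\ln(1/H_2)\,\delta H. \tag{22}$$
Here $C$ may depend on $H_1$, but not on $H_2$. Throughout the first three ranges $E\to\infty$ uniformly as $\alpha\to\alpha_*$.

*The fourth range* continues until $E$ first equals $A_0/4$. We call the phase at that point $\Phi(\alpha)$. In this range $q$ is bounded and $h^2\ge A_0/(2x)$. Hence $D\asymp|f_0|+h$ and $xD^2\ge C^{-1}$.

On an interval of length $\pi$ in $\varphi$, the function $H$ varies by $O(1/x)$, and so by a bounded factor. The zeros of $f_0$ are simple, and $q$ is bounded below near $\varphi\in\pi\mathbb Z$. On such an interval we therefore have
$$\int\frac{d\varphi}D\le C\ln\frac1H,\qquad\int\frac{d\varphi}{D^3}\le\frac CH,\qquad -\Delta H\asymp\frac1x .$$
Summing from the beginning of the range to its current point, we get
$$\int\frac{d\varphi}{xD}+\int\ln\frac1H\,\frac{d\varphi}x\le CH_2\ln\frac1{H_2},\qquad\int\frac{d\varphi}{xD^3}\le C\ln\frac1H. \tag{23}$$
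The first integral is the increment of $\sigma$. So $x$ changes by a factor close to 1, the phase increases by $O(JH_2)$, and $\Phi$ is finite.

We vary (13), using $\partial_Hq=1/D$, $\partial_HD=c^2/D$ and $\partial_fq=-q/D$:
$$|\delta\sigma_\varphi|\le\frac{C|\delta\sigma|}{xD}+\frac{C|\delta H|}{xD^3},\qquad|\delta H_\varphi|\le\frac{C|\delta H|}{xD}+\frac{C|\delta\sigma|}{x}.$$
Let $d_2$ be the initial value of $\delta H$. While $|\delta H|\le2d_2$, the first inequality with (22) and (23) gives $|\delta\sigma|\le Cd_2\ln(1/H)$. The second then gives $|\delta H-d_2|\le Cd_2H_2\ln(1/H_2)$, which is less than $d_2/2$ for small $H_2$. So both estimates hold on the whole range.

Now $\delta E=x(\delta H+H\delta\sigma)\ge x\,\delta H/2$, while $\delta E_*=O(|\delta\sigma|/x)$. Consequently
$$\delta E>0,\qquad\delta\big(E-E_*(x)\big)>0\qquad\text{in the fourth range.} \tag{24}$$

We can now count the strings. By (21), $n(\alpha)\to\infty$ at every critical end of $\mathcal G$. In the first component take the supremum of those $\alpha$ with $n(\alpha)\le n$. By Lemma 3 it gives a string with exactly $n$ nodes. This proves (i).

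Fix a small one-sided neighbourhood $\mathcal N$ of an end $\alpha_*$ in which (24) holds. Every string with $\alpha\in\mathcal N$ satisfies (12), since $q>2(1-\beta)$ at the points $\varphi\in\pi\mathbb Z$ of the third range. This can happen only in the fourth range: before it $E$ is large, and after it $E\le A_0/4+o(1)$ by (11). So $\alpha\in\mathcal N$ gives a string with $n$ nodes if and only if
$$\Phi(\alpha)>n\pi\qquad\text{and}\qquad E=E_*(x)\ \text{ at }\varphi=n\pi. \tag{25}$$

The set $\mathcal O_n=\{\alpha\in\mathcal N:\Phi>n\pi\}$ is open and contains all $\alpha$ close to $\alpha_*$. If $\alpha\notin\mathcal O_n$, then by $\delta E>0$ the points slightly farther from $\alpha_*$ are also outside $\mathcal O_n$. Hence $\mathcal O_n$ is an interval adjacent to $\alpha_*$. For large $n$ its other end $\alpha'$ lies inside $\mathcal N$, and $\Phi(\alpha')\le n\pi$.

Extend $E_*$ to small $x$ by a constant. By (11), $E<A_0/3<E_*$ at $\varphi=n\pi$ when $\alpha\in\mathcal O_n$ is near $\alpha'$. As $\alpha\to\alpha_*$, the value of $E$ at $\varphi=n\pi$ tends to infinity. So (25) has a root. By (24) all roots are crossed in the same direction, so there is exactly one.

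By Lemma 3, no string with large $n$ lies outside these $2K-1$ neighbourhoods. This proves (ii). The same lemma shows that the roots tend to the corresponding ends as $n\to\infty$.

Next we calculate the linear energy density. Let $J$ denote its value at the beginning of the third range. The estimates above bound the contributions from outside that range:

- The earlier parts contribute $O(J/\ln h_1)$ to $n$ and $O(J^2/\ln h_1)$ to $Q$ and $T$.
- The fourth range contributes $O(JH_2)$ to $n$ and $O(J^2H_2\ln(1/H_2))$ to $Q$ and $T$.
- The tail beyond the point (12) contributes $O(J)$ to $Q$ and $T$.

In the third range we average the two integrals as well. Per unit of $j$ they equal
$$x\int_0^\pi\frac{q\,d\varphi}{D_0}=-x\,\partial_\beta A,\qquad x\int_0^\pi\frac{s^2\,d\varphi}{2D_0}=x(A-HA_H),$$
where $x=J/A$ and $dj=J|dH|/A^2$. We let $n\to\infty$, then $H_2\to0$, and then $H_1\to\infty$. This gives
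$$\frac nJ\to\Lambda,\qquad\frac RJ\to\frac1{A_0},$$
$$\frac Q{J^2}\to-\int_0^\infty\frac{\partial_\beta A}{A^3}dH=\frac{\Lambda'}2,\qquad\frac T{J^2}\to\int_0^\infty\frac{A-HA_H}{A^3}dH=\frac\Lambda2 .$$
Differentiation under the integral is justified by $0<-\partial_\beta A\le C(1+h)$ and $A\sim2h\ln h$, both locally uniform in $\beta$. The last equality is an integration by parts, in which $H/A^2$ vanishes at both ends. Eliminating $J$, we obtain (4).

By (20), $n\asymp\varepsilon^{-1}\ln(1/\varepsilon)$, that is, $\varepsilon\asymp\ln n/n$. At every end Lemma 5 therefore gives
$$|\alpha_n-\alpha_*|\asymp(\ln n/n)^{\nu/k}.$$
Under the assumptions of (iv), Lemma 2 gives $K=k=1$. This proves (5) and completes the proof of the theorem. ∎

These results restrict the phenomenological meson model of [7]. There a quark of mass $M$ at the end of the string rotates at the distance $(\lambda/2\pi IM)^{1/3}$ from the centre. At fixed parameters, (4) shows that this distance decreases as $n^{-2/3}$, while the radius $R/m$ of the string grows as $n$. The picture of a thin string joining two quarks can therefore apply only to finitely many levels.

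In summary, the value $\beta=1/2$ used in [7] is covered by all four parts of the theorem. At this frequency there are strings with every number of nodes, exactly one for each large $n$. Their axial values accumulate only at the solution which becomes singular at $x=1$, and their energies obey (4). The proof gives no numerical value for the node number beyond which the count is exact, and it does not determine $K$ outside the case (iv).
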